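\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\FB}{\alpha^{FB}}

\begin{document}
\title{The Direction of Product Mismatch in Monopoly Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tan (2026) shows that a monopolist selling horizontally differentiated, cost-ordered variants induces less mismatch than the first best when willingness to pay is constant, and more when it equals the buyer's ideal product. I determine where each prediction holds. For affine willingness to pay of any nonnegative slope, one formula gives the unique optimal mechanism, even if lotteries are allowed. For concave willingness to pay, and with no regularity condition on the type distribution or on the convex mismatch cost, the distortion changes sign at most once. Two conditions on first-best surplus are necessary and sufficient for it to be always downward or always upward. Concavity cannot be dropped. Under log-concavity and a curvature condition, the same two conditions remain necessary and sufficient when willingness to pay is only imperfectly correlated with need. The direction of mismatch is thus governed by a regression slope, not by the correlation coefficient.
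\end{abstract}

\section{Introduction}

A firm that sells basic and advanced variants of a product must decide how closely each buyer's variant should fit his needs. Basic variants are cheaper to supply, so some mismatch is efficient. When needs are private, the firm also has a screening motive to move buyers along the product line. This paper asks which way it moves them.

\citet{Tan} answers the question in two cases. A buyer whose ideal product is $\theta$ is willing to pay $v(\theta)$ for it, he bears a convex cost from receiving any other product, and product $y$ costs $cy$ to make. If $v$ is constant, the seller assigns products above the efficient ones and excludes high types. If $v(\theta)=\theta$ and $c<1$, she assigns products below the efficient ones and excludes low types. Both results assume log-concavity of the type distribution and restrict the third derivative of the mismatch cost. They do not locate the boundary between the two regimes, and the effect of imperfect correlation between willingness to pay and need is left there as an open question.

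Section \ref{S:affine} keeps those regularity assumptions and solves the model for $v(\theta)=v_0+a\theta$ with arbitrary $v_0,a\ge0$. The optimal mechanism is unique, is described by a single scalar, and cannot be improved by lotteries. Tan's two characterizations are special cases. A third regime lies between them, in which the seller distorts low types downward and high types upward.

Section \ref{S:general} removes the regularity assumptions. The type distribution is arbitrary, the mismatch cost is any smooth strictly convex function, and $v$ is concave. Every optimal mechanism serves an interval of types and charges a single-peaked markup. Products are distorted downward below the peak and upward above it. This yields exact conditions for a one-directional distortion. If $v$ is affine, $c>0$, and $\delta$ is the efficient mismatch, they read
\begin{equation}\label{thresholds}
\begin{array}{lcl}
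\text{weakly downward for every type distribution}&\iff& a\ge c,\\[2pt]
\text{weakly upward for every type distribution}&\iff& a\le a_*:=km(\delta)/\delta,
\end{array}
\end{equation}
where $km$ is the mismatch cost. One has $0<a_*<c$, and $a_*=c/2$ for quadratic mismatch. Willingness to pay that rises with need is therefore not enough to reverse the distortion. It is natural to conjecture that $v'\ge c$ is enough whatever the shape of $v$. I show that this is false, even with uniform types and quadratic mismatch.

Section \ref{S:noise} adds an independent, privately known shock to willingness to pay. Under log-concavity and a curvature condition, the thresholds in (\ref{thresholds}) do not change, whatever the variance of the shock. The seller may thus induce excess mismatch when the correlation between willingness to pay and need is almost zero, and too little when it is almost one.

\paragraph{Related Literature.}
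The model is that of \citet{Tan}. It features countervailing incentives in the sense of \citet{LS} and \citet{MR}. Section \ref{S:affine} uses the method of \citet{Jullien}, also used by Tan, in which the multipliers on participation form a distribution over types. What is added is one explicit multiplier that covers all slopes and also determines exclusion, so no separate optimization over cutoffs is needed.

For the vertical model of \citet{MussaRosen}, \citet{Hellwig} proves downward distortion for arbitrary type distributions, and \citet{Yang} shows that downward incentive constraints suffice. In those models utility rises with type. Here it need not, and Proposition \ref{P:counter} shows that this matters. \citet{Augias} extends ironing to a class of nonconcave virtual surplus functions. Section \ref{S:general} does not use virtual surplus at all. It works with the conjugate price schedule familiar from \citet{Rochet} and \citet{Carlier}.

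Section \ref{S:noise} has the random-participation structure of \citet{RS}, who study vertical quality. Its first-order conditions are of the usual ironing type. The new step is a sign argument that applies although rents are nonmonotone and bunching can occur anywhere.

\section{Model}\label{S:model}

Products $y$ and types $\theta$ lie in $[0,1]$, and $\theta$ has distribution $F$. Type $\theta$ obtains $v(\theta)-km(\theta-y)-p$ from buying $y$ at price $p$, where $k>0$, and zero from not buying. Product $y$ costs $cy$, and $y=0$ is the \emph{basic product}. The following is maintained except in Proposition \ref{P:counter}.

\begin{assumption}\label{A:basic}
The function $m:[-1,1]\to\mathbb R$ is even, strictly convex and $C^1$, with $m(0)=0$ and $0\le c<km'(1)$. The function $v$ is nonnegative, concave and $C^1$.
\end{assumption}

The surplus from trade is
\[
S(y,\theta):=v(\theta)-km(\theta-y)-cy .
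\]
It is jointly concave, strictly concave in $y$, and has strictly increasing differences. Subscripts denote partial derivatives, so $S_2=v'(\theta)-km'(\theta-y)$.

A mechanism gives each type a product $\alpha(\theta)$ and a \emph{markup} $\pi(\theta)$, the price less the production cost. An excluded type has $\alpha=\varnothing$ and $\pi=0$, and I set $S(\varnothing,\cdot)=0$. Utility is $u(\theta)=S(\alpha(\theta),\theta)-\pi(\theta)$. The seller maximizes $\int\pi\,dF$ subject to incentive compatibility (IC) and individual rationality (IR). A type with $u=\pi=0$ is counted as excluded.

I use two standard facts \citep{Rochet,MS}. Under IC, $\alpha$ is nondecreasing on the served types, and $u$ is Lipschitz with $u'=S_2(\alpha(\theta),\theta)$ almost everywhere. Conversely, these properties imply IC within any interval of served types.

\subsection{Benchmark: The First Best}

Let $\delta\in[0,1)$ solve $km'(\delta)=c$. The efficient product is $\FB(\theta)=\max\{\theta-\delta,0\}$. The first-best surplus $W(\theta):=S(\FB(\theta),\theta)$ is concave, with
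\[
W'(\theta)=v'(\theta)-km'(\min\{\theta,\delta\}).
\]
A served type is distorted \emph{downward} if $\alpha<\FB$ and \emph{upward} if $\alpha>\FB$. Two conditions organize the results:
\begin{align}
&W\text{ is nondecreasing on }[0,1];\tag{D}\\
&W(\theta)\le W(0)\ \text{ for all }\theta\in[\delta,1].\tag{U}
\end{align}
Condition (D) is equivalent to $v'(1)\ge c$. When $c>0$, condition (U) is equivalent to $v(\delta)-v(0)\le km(\delta)$. For affine $v$ these are the inequalities in (\ref{thresholds}). Condition (U) permits $W$ to rise among the types whose efficient product is the basic one.

\section{Affine Willingness to Pay}\label{S:affine}

In this section $v(\theta)=v_0+a\theta$, where $v_0,a\ge0$ are not both zero. Define
\[
G(d):=\frac{m'(d)-c/k}{m''(d)} .
\]

\begin{assumption}\label{A:regular}
$F$ has a density $f$ that is positive and differentiable on $(0,1)$, and $F$ and $1-F$ are strictly log-concave. The function $m$ is $C^2$ with $m''>0$, and $m'$ is log-concave on $(0,1]$. The function $G$ is strictly increasing on $[0,1]$, and $G(d)<G(0)$ for $d<0$.
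\end{assumption}

This is implied by Assumptions 1--4 of \citet{Tan}.\footnote{There, $m'''\ge0$ and strict log-concavity of $m'$ make $G$ strictly increasing on $[0,1]$. The bound $m'''/m''\le m''(0)/m'(1)$ and $c/k<m'(1)$ give $(c/k)[m''(z)-m''(0)]<m''(0)m'(z)$ for $z>0$, which is $G(-z)<G(0)$.}
Let $\psi(y,\theta,r):=S(y,\theta)-rS_2(y,\theta)$ be the virtual surplus at the effective inverse hazard rate $r$, with $\psi(\varnothing,\theta,r)=0$.

\begin{lem}\label{L:identity}
Let $\lambda$ be a probability measure on $[0,1]$ with distribution function $\Gamma$, and let $r=(\Gamma-F)/f$. Any IC mechanism, possibly assigning lotteries over products and exclusion, earns
\[
\int_0^1\mathbb E\big[\psi(\alpha(\theta),\theta,r(\theta))\big]f(\theta)\,d\theta-\int u\,d\lambda .
\]
This holds for any Lipschitz $v$.
\end{lem}

The task is to find the right $\Gamma$. Let $\eta:=\max\{d\in[0,1]:km'(d)\le a\}$. When $\eta<1$, it is the mismatch at which utility is flat in type. For $r\ge G(0)$, let $\Delta(r):=\max\{d\in[0,1]:G(d)\le r\}$. For $\omega\in[0,1]$ and $\theta\in(0,1)$, set
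\begin{equation}\label{formula}
\begin{aligned}
r_\omega(\theta)&:=\min\left\{\frac{1-F(\theta)}{f(\theta)},\ \max\left\{\frac{\omega-F(\theta)}{f(\theta)},\,G(\eta)\right\}\right\},\\
\alpha_\omega(\theta)&:=\max\{\theta-\Delta(r_\omega(\theta)),\,0\},\\
\Psi_\omega(\theta)&:=\psi(\alpha_\omega(\theta),\theta,r_\omega(\theta)).
\end{aligned}
\end{equation}

\begin{lem}\label{L:pointwise}
For each $\omega$, the functions $F+fr_\omega$ and $\alpha_\omega$ are nondecreasing, and $\alpha_\omega(\theta)$ is the unique maximizer of $\psi(\cdot,\theta,r_\omega(\theta))$ on $[0,1]$. There are $\tau_0\le\eta\le\tau_1$ such that $\Psi_\omega>0$ on $(\tau_0,\tau_1)$ and $\Psi_\omega<0$ outside $[\tau_0,\tau_1]$. If $a\ge c$, then $\tau_1=1$.
\end{lem}

It remains to select $\omega$. Let $\phi_\omega:=\sup\{\theta\in(0,1):(\omega-F(\theta))/f(\theta)>G(\eta)\}$, with $\sup\emptyset=0$, and define
\[
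s_\omega(\theta):=\big[a-km'(\theta-\alpha_\omega(\theta))\big]\mathbf 1\{\Psi_\omega(\theta)>0\},\qquad
T(\omega):=\int_0^{\phi_1}s_\omega(\theta)\,d\theta .
\]

\begin{prop}\label{P:affine}
Under Assumption \ref{A:regular}, there is an $\omega$ such that $T(\omega)=0$, or $\omega=1$ and $T(1)>0$, or $\omega=0$ and $T(0)<0$. For any such $\omega$, the following mechanism is optimal.
\begin{itemize}
\item The served types are $[\tau_0,\tau_1]$, and they receive $\alpha_\omega$.
\item Utility is $u(\theta)=\max\{-T(\omega),0\}+\int_0^\theta s_\omega$.
\end{itemize}
Up to null sets it is the only optimal mechanism, even when lotteries are allowed.
\end{prop}

For $a=0<c$ one can take $\omega=0$, which gives the mechanism in Proposition 1 of \citet{Tan}. For $v_0=0$ and $a=1>c$ one obtains the mechanism in Proposition 3 there. Since $G(\delta)=0$, the direction of the distortion can be read from the sign of $r_\omega$.

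\begin{cor}
Consider served types in $(\delta,1)$. If $a>c$, all are distorted downward. If $a\le c$, those with $F(\theta)<\omega$ are distorted downward. Those with $F(\theta)>\omega$ are served efficiently if $a=c$ and distorted upward if $a<c$.
\end{cor}

Both distortions can occur together. Let $F$ be uniform, $m(d)=d^2/2$, $k=1$, $c=5/8$ and $v(\theta)=1/2+7\theta/16$. Then $\omega=7/8$, every type is served, and $\alpha(\theta)=\max\{2\theta-3/2,0\}$. Types in $(5/8,7/8)$ are distorted downward and types above $7/8$ upward. Both extreme types earn zero, and the rents go to the middle.

\section{Arbitrary Distributions and Mismatch Costs}\label{S:general}

I now impose only Assumption \ref{A:basic}. The distribution may have atoms and gaps, and virtual surplus may have many local maxima. Mechanisms are deterministic.

\begin{prop}\label{P:pivot}
For every Borel probability measure $F$, an optimal mechanism exists. Every optimal mechanism has a pivot type $\theta^\circ$ such that the following hold outside an $F$-null set.
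\begin{enumerate}
\item The served types form an interval, and each pays a positive markup.
\item Among served types $\theta\le\theta^\circ$, the markup is nondecreasing and $\alpha\le\FB$. Among served types $\theta\ge\theta^\circ$, the markup is nonincreasing and $\alpha\ge\FB$.
\item Suppose a positive mass is served. If $W\ge W(\theta^\circ)$ on $[\theta^\circ,1]$, then all types in $[\theta^\circ,1]$ are served efficiently. The same holds for $[0,\theta^\circ]$.
\end{enumerate}
\end{prop}

The idea is to view the markup as a function of the product and to fill in its valleys. Suppose two products carry the same markup and those between them carry less. Raise the intermediate markups to the common level. Single crossing keeps the affected buyers from moving outside this range. Concavity of $S$ ensures that each of them can still afford some product inside it. The seller thus gains type by type, which is why $F$ plays no role. Once the markup is single-peaked, buyers shade their choices away from the peak.

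\begin{prop}\label{P:iff}
The following hold for every $F$ and every optimal mechanism, outside an $F$-null set.
\begin{enumerate}
\item Under (D), served types have $\alpha\le\FB$, and any exclusion is from the bottom.
\item Under (U), served types have $\alpha\ge\FB$. If $W$ is nonincreasing, any exclusion is from the top.
\end{enumerate}
Conversely, suppose $W(1)>0$. If (D) fails, there is an $F$ for which every optimal mechanism distorts a positive mass upward. If (U) fails, there is an $F$ for which every optimal mechanism distorts a positive mass downward.
\end{prop}

Constant $v$ makes $W$ nonincreasing, and $v(\theta)=\theta$ with $c\le1$ satisfies (D). The directions of distortion and exclusion found by Tan therefore need neither log-concavity nor any restriction on $m'''$. In particular, part 2 proves what Remark 1 of that paper suggests informally.

Two thresholds appear because the product line has a lowest point. When $a_*<a<c$, first-best surplus falls above $\delta$, but the lowest types value the basic product less than type $\delta$ does. Serving them keeps its price low. Types just above $\delta$ then earn rents, which the seller limits by distorting downward.

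The one shape restriction that remains cannot be removed.

\begin{prop}\label{P:counter}
Let $F$ be uniform, $m(d)=d^2/2$, $k=1/10$, $c=0$, and
\[
v(\theta)=\tfrac12+k\left[\tfrac{\theta}{20}+\max\left\{\theta-\tfrac3{10},0\right\}\right].
\]
Then $W=v$ is strictly increasing. Yet the unique optimal mechanism serves everyone and assigns
\[
\alpha^*(\theta)=\begin{cases}2\theta&\text{if }\theta\le1/20,\\ 1/10&\text{if }1/20\le\theta\le11/20,\\ 2\theta-1&\text{if }\theta\ge11/20.\end{cases}
\]
All types in $(0,1/10)$ are distorted upward.
\end{prop}

To limit the rents of high types, the seller gives type $3/10$ a badly matched product at a low price. That contract attracts lower types, whose rents she then limits by distorting upward.

\section{Imperfectly Correlated Willingness to Pay}\label{S:noise}

Willingness to pay is now $v(\theta)+\varepsilon$. The shock $\varepsilon$ is independent of $\theta$, and the buyer privately observes both. The seller posts a price schedule $p$. Let $D(x):=\Pr(\varepsilon\ge x)$, with hazard rate $h:=-D'/D$.

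\begin{assumption}\label{A:noise}
$F$ has a positive, $C^1$, log-concave density $f$ on $[0,1]$. The function $D$ is positive and $C^1$ on $\mathbb R$, and $h$ is nondecreasing. The function $m$ is $C^2$ with $m''>0$, and $G$ is strictly increasing on $[-1,1]$.
\end{assumption}

Normal and logistic shocks qualify, with any variance. The conditions on $f$ and $G$ are stronger than in Assumption \ref{A:regular}. The condition on $G$ is a form of the concavity condition of \citet{Jullien}, and it holds for the quadratic and exponential examples in \citet{Tan}.

A buyer's preferred product $\alpha(\theta)$ minimizes $p(y)+km(\theta-y)$ and does not depend on $\varepsilon$. Let $P(\theta)$ be the minimum and $d(\theta):=\theta-\alpha(\theta)$. Choosing a schedule amounts to choosing $P(0)$ and a nondecreasing $\alpha$, with $P'=km'(d)$. Write $u:=v-P$ and $\pi:=P-km(d)-c\alpha$. The buyer purchases if $u(\theta)+\varepsilon\ge0$, so profit is
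\[
\int_0^1\pi(\theta)\rho(\theta)\,d\theta,\qquad \rho(\theta):=f(\theta)D(-u(\theta)).
\]

\begin{prop}\label{P:noise}
Under Assumption \ref{A:noise}, an optimal schedule exists. Every optimal schedule induces a continuous allocation with the following properties.
\begin{enumerate}
\item There is a $\theta^\circ$ such that $\pi$ is nondecreasing and $\alpha\le\FB$ on $[0,\theta^\circ]$, while $\pi$ is nonincreasing and $\alpha\ge\FB$ on $[\theta^\circ,1]$.
\item Under (D), $\alpha\le\FB$ everywhere. Under (U), $\alpha\ge\FB$ everywhere.
\end{enumerate}
Suppose in addition that $h$ is $C^1$ with $h'>0$.
\begin{enumerate}\setcounter{enumi}{2}
\item If $v'(1)>c$, then $\alpha<\FB$ on $(\delta,1)$. If also $c>0$, the basic product is sold to a positive mass of buyers whose efficient product is not basic. If instead (U) holds and $c>0$, then $\alpha>\FB$ on $(\delta,1)$.
\item Let $f(\theta)\propto e^{\beta\theta}$. If (D) fails, a positive mass is distorted upward for all sufficiently large $\beta$. If (U) fails, a positive mass is distorted downward for all sufficiently negative $\beta$.
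\end{enumerate}
\end{prop}

For each fixed shock distribution with $h'>0$, (D) and (U) are therefore again the exact conditions, now over log-concave densities. With affine $v$, the slope $a$ is the coefficient in a regression of willingness to pay on need. Holding $a>0$ fixed and rescaling $\varepsilon$ moves the correlation coefficient over all of $(0,1)$. If $a\ge c$ or $a\le a_*$, this has no effect on the direction of the distortion. Part 3 also shows that the crowding out of the basic product found by Tan survives imperfect correlation.

Filling valleys no longer works, because every price increase loses some buyers. The proof instead follows the sign of
\[
Q(\theta):=\int_0^\theta\chi(s)\rho(s)\,ds,\qquad \chi:=\pi\,h(-u)-1 .
\]
At an optimum, $Q(\theta)$ is the marginal gain from charging all types above $\theta$ more, holding their products fixed. The ratio $r:=Q/\rho$ takes the place of the inverse hazard rate. Let $\Sigma$ be the set of points in $(0,1)$ at which $\alpha$ is not locally constant.

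\begin{lem}\label{L:foc}
An optimum exists. At any optimum, $\pi\ge0$, $Q(1)=0$, and $\alpha$ is continuous with $\alpha(0)=0$ and $d(1)\le\delta$. On $\Sigma$, $G(d)=r$. Moreover, $\pi$ is nondecreasing on intervals where $Q\ge0$ and nonincreasing on intervals where $Q\le0$, and $d$ is nondecreasing on any interval where $r$ is nondecreasing.
\end{lem}

\begin{lem}\label{L:signs}
At any optimum the following hold on $(0,1)$.
\begin{enumerate}
\item At a point where $r'>0$, $r>0$ implies $u'>0$, and $r<0$ implies $u'<0$.
\item If $r>0$ and $u'>0$ at a point, then $\alpha\le\FB$ and $W'>0$ there. If $r<0$ and $u'<0$, then $\alpha\ge\FB$ and $W'<0$.
\item Every connected component of $\{Q>0\}$ contains a point with $W'>0$. Every connected component of $\{Q<0\}$ contains a point with $W'<0$.
\end{enumerate}
\end{lem}

Because $W$ is concave, part 3 allows $Q$ to change sign only once, from positive to negative.

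\section{Conclusion}

With concave willingness to pay, the shape of first-best surplus determines whether the direction of mismatch can be predicted without knowing the type distribution. The same two conditions apply under perfect and imperfect correlation. When neither holds, the distortion can change sign, but only from downward to upward.

Some questions remain. Lotteries and uniqueness are treated only in Section \ref{S:affine}, and I have not extended Tan's comparative statics in $k$. In Sections \ref{S:general} and \ref{S:noise}, the inequality $\alpha\ge\FB$ bounds downward mismatch but does not rule out products above a buyer's ideal. Finally, I have not determined how far Assumption \ref{A:noise}, or the additive form of the shock, can be relaxed.

\appendix
\section{Proofs for Main Results}

\subsection{Proof of Lemma \ref{L:identity}}
\begin{proof}
By the envelope theorem, $u$ is Lipschitz and $u'=\mathbb E[S_2(\alpha(\theta),\theta)]$ almost everywhere. Integration by parts gives $\int u\,dF-\int u\,d\lambda=\int_0^1(\Gamma-F)u'\,d\theta$. Substitute this into profit, which is $\int(\mathbb E[S]-u)\,dF$.
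\end{proof}

\subsection{Proof of Lemma \ref{L:pointwise}}
\begin{proof}
I drop the subscript $\omega$ and write $d=\theta-\alpha(\theta)$.

\emph{Step 1: Monotonicity.} For $x\in[0,1]$, the function
\[
\frac{x-F}{f}=x\,\frac{1-F}{f}-(1-x)\frac Ff
\]
is strictly decreasing. So $r$ is continuous and nonincreasing, and $\alpha$ is continuous and nondecreasing. Next, $F+fr=\min\{1,\max\{\omega,F+fG(\eta)\}\}$. For $x\in(\omega,1]$, this is at least $x$ exactly when $(x-F)/f\le G(\eta)$, which defines an upper interval of types. Hence $F+fr$ is nondecreasing.

\emph{Step 2: Pointwise maximization.} We have $\psi_1=km''(\theta-y)[G(\theta-y)-r]$ and $r\ge\min\{0,G(\eta)\}\ge G(0)$. By Assumption \ref{A:regular}, $\psi_1<0$ when $\theta-y<\Delta(r)$ and $\psi_1>0$ when $\theta-y>\Delta(r)$. Thus $\alpha(\theta)$ is the unique maximizer. By the envelope theorem, the one-sided derivatives of $\Psi$ are
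\begin{equation}\label{Psi'}
\Psi'=(1-r')S_2+r\,km''(d),\qquad r'\le0 .
\end{equation}

\emph{Step 3: Types below $\eta$.} Here $S_2>0$ for every $y\le\theta$, and $S(0,\theta)>0$. Since $\Psi\ge\psi(0,\theta,r)$, we have $\Psi>0$ whenever $r\le0$. At a zero of $\Psi$, therefore, $r>0$, and (\ref{Psi'}) gives $\Psi'>0$. So $\Psi$ has at most one zero in $(0,\eta)$ and crosses it from below.

\emph{Step 4: Types above $\eta$.} Suppose $\eta<1$, so that $km'(\eta)=a$. The product $\theta-\eta$ has $S_2=0$. Hence, for $\theta\ge\eta$,
\[
\Psi(\theta)\ge S(0,\eta)+(a-c)(\theta-\eta),\qquad S(0,\eta)>0 .
\]
So $\Psi$ is positive near $\eta$, and on all of $[\eta,1)$ if $a\ge c$.

Let $a<c$, and let $\theta>\eta$ be a zero of $\Psi$. Since $G(\eta)<0$, we have $r\ge G(\eta)$. Thus $d\ge\eta$, $S_2\le0$, and $\Psi'\le S_2+rkm''(d)$. If $\alpha(\theta)>0$, then $r=G(d)$ and this bound equals $a-c<0$. If $\alpha(\theta)=0$, put $g:=km'-a$, so that the bound equals $-g+rg'$. The ratio $g/g'=(m'/m'')(1-a/(km'))$ is nondecreasing above $\eta$, because $m'$ is log-concave. Therefore $\Psi(\theta)=0$ gives
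\[
r\,g(\theta)=-S(0,\theta)<\int_\eta^\theta g=\int_\eta^\theta\frac{g}{g'}\,g'\le\frac{g(\theta)^2}{g'(\theta)},
\]
and the bound is again negative. So $\Psi$ has at most one zero in $(\eta,1)$ and crosses it from above.
\end{proof}

\subsection{Proof of Proposition \ref{P:affine}}
\begin{proof}
Each $\Psi_\omega$ has at most two zeros, so $T$ is continuous by dominated convergence. The intermediate value theorem gives the required $\omega$. Fix it, and write $T=T(\omega)$ and $s=s_\omega$.

\emph{Step 1: IR.} The rate $r_\omega$ equals $(\omega-F)/f>G(\eta)$ below $\phi_\omega$. It equals $G(\eta)$ on $(\phi_\omega,\phi_1)$, and $(1-F)/f<G(\eta)$ above $\phi_1$. It follows that
\[
s\ge0\text{ on }(0,\eta)\cup(\phi_1,1),\qquad s\le0\text{ on }(\eta,\phi_\omega),\qquad s=0\text{ on }(\max\{\eta,\phi_\omega\},\phi_1),
\]
where an interval with reversed endpoints is empty. So $u$ is quasiconcave on $[0,\phi_1]$ and nondecreasing afterwards. As $u(0)=\max\{-T,0\}$ and $u(\phi_1)=\max\{T,0\}$, we get $u\ge0$. Note also that $T<0$ requires $\phi_\omega>\eta$.

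\emph{Step 2: Utility is zero on excluded types.} Utility is constant on each excluded interval. If $u(0)>0$, then $\omega=0$ and $\phi_0>\eta$. So $r_\omega<0$ on $(0,\eta)$, and $\tau_0=0$ by Step 3 of the previous proof. Hence $\tau_0>0$ implies $u(\tau_0)=0$.

If $\tau_1<1$, then $a<c$, so $\eta<\delta$, $\phi_1=1$ and $u(\tau_1)=\max\{T,0\}$. Suppose $T>0$. Then $\omega=1$, $u(\tau_0)=0$ and $r_\omega>0$. Thus $\alpha_\omega\le\FB$ and $s\le W'$ on $(\tau_0,\tau_1)$, which gives $T\le W(\tau_1)-W(\tau_0)$. But $W(\tau_0)\ge S(0,\tau_0)\ge0$. Also $W'(\tau_1)\le0$, so
\[
0=\Psi_\omega(\tau_1)\ge W(\tau_1)-r_\omega(\tau_1)W'(\tau_1)\ge W(\tau_1).
\]
This contradicts $T>0$. Hence $u(\tau_1)=0$.

\emph{Step 3: IC.} Monotonicity and the envelope formula give IC within $[\tau_0,\tau_1]$, with contracts extended to the endpoints by continuity. The payoff from the contract of a type $\theta\in(\tau_0,\tau_1)$ is concave in the buyer's type. It is nonnegative at $\theta$ and, by Step 2, nonpositive at any cutoff in $(0,1)$. So it is nonpositive beyond that cutoff. The same holds for the endpoint contracts by continuity.

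\emph{Step 4: Optimality.} Let $\lambda$ be the probability measure on $[0,1]$ whose distribution function on $(0,1)$ is $F+fr_\omega$. This function equals $\omega$ below $\phi_\omega$ and $1$ above $\phi_1$. So $\lambda$ is concentrated on $\{0\}\cup[\phi_\omega,\phi_1]$.

I claim that $\int u\,d\lambda=0$. If $T>0$, then $\omega=1$, so $\lambda$ is the point mass at $0$, and $u(0)=0$. If $T\le0$, then $u(\phi_1)=0$, and $u=0$ on $[\phi_\omega,\phi_1]$. Indeed, either $\phi_\omega\ge\eta$ and $s$ vanishes there, or $\phi_\omega<\eta$ and $u$ is nondecreasing on $[0,\phi_1]$. Finally, $u(0)>0$ only if $\omega=0$ and $\phi_0>0$, in which case $\lambda(\{0\})=0$. This proves the claim.

By Lemmas \ref{L:identity} and \ref{L:pointwise}, every IC and IR mechanism earns at most $\int\max\{\Psi_\omega,0\}\,dF$, and the stated mechanism attains this bound. Equality forces the stated allocation almost everywhere, which determines $u'$. It also forces $\int u\,d\lambda=0$, which determines the level of $u$.
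\end{proof}

\subsection{Proof of Proposition \ref{P:pivot}}
\begin{proof}
For a continuous markup schedule $\nu$ on products, let $\pi_\nu(\theta)$ be the seller's profit from type $\theta$ when he chooses optimally, may decline to buy, and breaks ties in her favor. This function is upper semicontinuous in $(\nu,\theta)$, and $\int\pi_\nu\,dF$ is an attainable profit.

Given an IC and IR mechanism, define
\[
\mu(y):=\max_{\theta\in[0,1]}[S(y,\theta)-u(\theta)],\qquad K:=\{(y,\theta):S(y,\theta)-\mu(y)=u(\theta)\}.
\]
The set $K$ is compact, and every product appears in it. By increasing differences it is monotone: if $(y,\theta),(y',\theta')\in K$ and $y<y'$, then $\theta\le\theta'$. By IC, each served type has $(\alpha(\theta),\theta)\in K$ and $\mu(\alpha(\theta))=\pi(\theta)$. Against any $\nu\ge\mu$, no type obtains more than $u(\theta)$, so $\pi_\nu\ge0$ on excluded types.

\emph{Step 1: Existence and positive markups.} The schedule $\nu=\max\{\mu,0\}$ has $\pi_\nu\ge\pi$. Such schedules are uniformly bounded and uniformly Lipschitz. An optimum therefore exists by the Arzel\`a--Ascoli theorem and Fatou's lemma.

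From now on the mechanism is optimal. Take $\nu=\max\{\mu,\epsilon\}$ with $\epsilon>0$. No type then yields a loss, and types with $\pi\ge\epsilon$ yield at least $\pi$. Types with $\pi=0$ and $u>\epsilon$ yield at least $\epsilon$. Optimality implies
\[
\int\max\{-\pi,0\}\,dF+\epsilon F(\pi=0,\ u>\epsilon)\le\epsilon F(0<\pi<\epsilon).
\]
The right side is $o(\epsilon)$. Hence almost every served type has $\pi>0$.

\emph{Step 2: Filling valleys.} Let $y^\circ$ maximize $\mu$, let $H:=\mu(y^\circ)$, and choose $(y^\circ,\theta^\circ)\in K$. For every type, $u(\theta)\ge W(\theta)-H$. Consequently,
\begin{equation}\label{peak}
(y,\theta)\in K\text{ and }\mu(y)=H\quad\Longrightarrow\quad y=\FB(\theta).
\end{equation}
In particular $y^\circ=\FB(\theta^\circ)$ and $W(\theta^\circ)\ge H$. Define $\bar\mu(y):=\max_{[0,y]}\mu$ for $y\le y^\circ$ and $\bar\mu(y):=\max_{[y,1]}\mu$ for $y\ge y^\circ$. This schedule is continuous and single-peaked. I claim that
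\begin{equation}\label{fill}
\pi_{\bar\mu}(\theta)\ge\bar\mu(y)\qquad\text{for every }(y,\theta)\in K .
\end{equation}

If $\bar\mu(y)=\mu(y)$, then $y$ is still optimal for $\theta$. Otherwise $y$ lies in a component $(y_1,y_2)$ of $\{\bar\mu>\mu\}$. On $[y_1,y_2]$, $\bar\mu$ equals a constant $L=\mu(y_1)=\mu(y_2)$. Choose $(y_i,t_i)\in K$, so that $t_1\le\theta\le t_2$. Against $\bar\mu$, product $y_i$ is optimal for $t_i$. By increasing differences, $\theta$ weakly prefers $y_1$ to all lower products and $y_2$ to all higher ones. So he has a best product in $[y_1,y_2]$. Write $\theta=xt_1+(1-x)t_2$ with $x\in[0,1]$. Concavity and IR give
\[
S(xy_1+(1-x)y_2,\theta)\ge xS(y_1,t_1)+(1-x)S(y_2,t_2)\ge L .
\]
So he is willing to buy that best product at markup $L$, which proves (\ref{fill}).

Thus $\pi_{\bar\mu}\ge\pi$ everywhere, and optimality gives equality almost everywhere.

\emph{Step 3: Part 2.} Almost every served type has $\bar\mu(\alpha(\theta))=\mu(\alpha(\theta))$, so $\alpha(\theta)$ is optimal against $\bar\mu$. If $\theta<\theta^\circ$, then $\alpha(\theta)\le y^\circ$, and $\bar\mu$ is nondecreasing on $[0,y^\circ]$. If we had $\FB(\theta)<\alpha(\theta)$, the efficient product would offer more surplus at a weakly lower markup, a contradiction. The case $\theta>\theta^\circ$ is symmetric. If $\theta^\circ$ is a served atom, (\ref{fill}) gives $\pi(\theta^\circ)=H$, and (\ref{peak}) applies. The claims about markups follow from $\pi=\bar\mu\circ\alpha$.

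\emph{Step 4: Part 1.} Let an excluded type $\theta$ lie between types $t_1<t_2$ that pay positive markups. Consider the products in $[\alpha(t_1),\alpha(t_2)]$ that $K$ pairs with some type $t\le\theta$, and those that it pairs with some type $t'\ge\theta$. These two sets are closed and nonempty, and they cover the interval. So they share a product $y$. Concavity gives $S(y,\theta)-\mu(y)\ge\min\{u(t),u(t')\}\ge0=u(\theta)$, so $(y,\theta)\in K$. Since $\bar\mu$ is single-peaked, $\bar\mu(y)>0$. Then (\ref{fill}) gives $\pi_{\bar\mu}(\theta)>\pi(\theta)$. Such types form a null set.

\emph{Step 5: Part 3.} Here $H>0$. Let $\nu=\bar\mu$ on $[0,y^\circ]$ and $\nu=H$ on $[y^\circ,1]$. For served types below $\theta^\circ$, the product found in Step 2 lies in $[0,y^\circ]$ and remains optimal. So $\pi_\nu\ge\pi$ below $\theta^\circ$. A type $\theta\ge\theta^\circ$ weakly prefers $y^\circ$ to all lower products. His best product is therefore $\FB(\theta)\ge y^\circ$, and he accepts it because $W(\theta)\ge W(\theta^\circ)\ge H$. So $\pi_\nu(\theta)=H\ge\pi(\theta)$. Optimality gives $\pi=H$ almost everywhere on $[\theta^\circ,1]$, and (\ref{peak}) gives efficiency. The other side is symmetric.
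\end{proof}

\subsection{Proof of Proposition \ref{P:iff}}
\begin{proof}
\emph{Sufficiency.} Under (D), part 3 of Proposition \ref{P:pivot} applies to $[\theta^\circ,1]$. If $W$ is nonincreasing, it applies to $[0,\theta^\circ]$. Now assume (U). If $\theta^\circ\le\delta$, then $\FB=0$ on $[0,\theta^\circ]$. If $\theta^\circ>\delta$, then $W(0)\ge W(\theta^\circ)$, so by concavity part 3 applies to $[0,\theta^\circ]$. In each case parts 1 and 2 of that proposition complete the argument.

For the converse, note that $W>0$ on $(0,1]$. Write $e_i=\FB(\theta_i)$, $\alpha_i=\alpha(\theta_i)$ and $u_i=u(\theta_i)$.

\emph{Necessity of (D).} Choose $\theta_2\in(\delta,1)$ with $W'(\theta_2)<0$, and put equal mass on $\theta_2$ and on a type $\theta_1<\theta_2$. The function $R(y):=S(y,\theta_1)-S(y,\theta_2)$ has $R'<0$. For $\theta_1$ close to $\theta_2$, we have $R(e_2)>0$ and $W(\theta_2)<W(\theta_1)<2W(\theta_2)$. The uniform markup $W(\theta_2)$ then earns more than any mechanism that serves only one type, so both types are served. IC and IR give $u_2\ge0$ and $u_1\ge R(\alpha_2)$. Twice the profit is therefore at most
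\[
W(\theta_1)+S(\alpha_2,\theta_2)-R(\alpha_2).
\]
This bound is strictly increasing in $\alpha_2$ on $[0,e_2]$ and slightly beyond. For $\alpha_2$ slightly above $e_2$, it is attained by the feasible choice $\alpha_1=e_1$, $u_2=0$, $u_1=R(\alpha_2)$. So every optimum has $\alpha_2>e_2$.

\emph{Necessity of (U).} If $c=0$, then $W'>0$ at some interior type. The previous argument applies with the order of types and products reversed.

If $c>0$, then $W(\delta)>W(0)$. Choose $\theta_0\in(0,\delta)$ with $W(\theta_0)<W(\delta)$. Then choose $\delta<\theta_1<\theta_2$ so close to $\delta$ that $S(0,\theta_i)>W(\theta_0)$ for $i=1,2$. Give the three types masses $1-2\epsilon$, $\epsilon$ and $\epsilon$. Selling only the basic product earns $W(\theta_0)$. So for small $\epsilon$, any optimum serves $\theta_0$ with $\alpha_0$ near $0$. The other two types obtain positive utility from that contract, so they are served too. By $u_0\ge0$ and the two adjacent downward IC constraints, profit is at most
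\[
S(\alpha_0,\theta_0)-2\epsilon S(\alpha_0,\theta_1)+\epsilon\big[2S(\alpha_1,\theta_1)-S(\alpha_1,\theta_2)\big]+\epsilon S(\alpha_2,\theta_2).
\]
We have $S_1(\cdot,\theta_0)\le km'(\theta_0)-c<0$, and the bracket has a negative derivative on $[e_1,1]$. So for small $\epsilon$, every maximizer of the bound has $\alpha_0=0$, $\alpha_1<e_1$ and $\alpha_2=e_2$. Such an allocation is monotone. Making the three constraints bind therefore gives an IC mechanism that attains the bound. It is IR because the basic product costs $W(\theta_0)$. Hence every optimum has $\alpha_1<e_1$.
\end{proof}

\subsection{Proof of Proposition \ref{P:counter}}
\begin{proof}
Apply Lemma \ref{L:identity} with $\lambda$ the point mass at $3/10$. Then $|r|\le1$, and $\psi\ge\frac12-\frac1{20}-\frac1{10}\cdot\frac{41}{20}>0$ for every product and type. Up to a term that does not involve $y$,
\[
\psi=-\tfrac k2\,(y-\hat y(\theta))^2,\qquad \hat y(\theta):=2\theta-\mathbf 1\{\theta\ge3/10\}.
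\]
Given an IC and IR mechanism, extend its allocation to a nondecreasing $\alpha:[0,1]\to[0,1]$. Its profit is at most $\int\psi(\alpha(\theta),\theta,r(\theta))\,d\theta$. Equality holds exactly when almost all types are served and $u(3/10)=0$.

Let $B(t):=\int_0^t(\hat y-\alpha^*)$. It equals $(t-1/20)^2$ on $[1/20,3/10]$ and $(11/20-t)^2$ on $[3/10,11/20]$, and it is zero elsewhere. So $B\ge0$ and $\int B\,d\alpha^*=0$. Integration by parts gives
\[
\int(\alpha-\hat y)^2-\int(\alpha^*-\hat y)^2=\int(\alpha-\alpha^*)^2+2\int B\,d\alpha .
\]
Thus $\alpha^*$ is the unique maximizer of the bound.

It remains to check IR for $\alpha^*$ with $u(3/10)=0$. Above $3/10$, $u'/k=21/20-(\theta-\alpha^*)>0$. Below $3/10$, $u'/k=1/20-\theta+\alpha^*$, which is positive up to $3/20$ and negative afterwards. Integrating gives $u(0)=k/400>0$. Hence $u\ge0$.
\end{proof}

\subsection{Proof of Lemma \ref{L:foc}}
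\begin{proof}
There is a constant $C$, independent of $F$ and of the schedule, such that $|\pi-P(0)|\le C$ and $|u+P(0)|\le C$. A uniform markup of $1$ earns at least $\min_\theta D(1-W(\theta))>0$. Since $h$ is nondecreasing and not identically zero, $xD(x)\to0$ as $x\to\infty$. So $P(0)$ can be restricted to a compact set that does not depend on $F$. Helly's selection theorem then gives existence.

Raising all below-cost prices to cost leaves the types with $\pi\ge0$ unaffected and removes all losses. Hence $\pi\ge0$ almost everywhere at an optimum.

The derivative of profit with respect to $P(0)$ is $-Q(1)$, so $Q(1)=0$. Moving $\alpha$ toward another nondecreasing allocation $\tilde\alpha$ changes $P(\theta)$ at the rate $-\int_0^\theta km''(d)(\tilde\alpha-\alpha)$. By Fubini's theorem, optimality requires
\[
\int_0^1E\,(\tilde\alpha-\alpha)\,d\theta\le0,\qquad E:=\rho\,[km'(d)-c]-km''(d)Q=k\rho\,m''(d)\,[G(d)-r].
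\]
Let $N(t):=\int_t^1E$, and let $\sigma$ be the probability measure on $[0,1]$ whose distribution function is $\alpha$ almost everywhere. Taking $\tilde\alpha=\mathbf 1_{(t,1]}$ gives $N(t)\le\int N\,d\sigma$ for every $t$. So $N$ attains its maximum at every point in the support of $\sigma$.

At $t\in\Sigma$, this gives $G(d(t+))\ge r(t)\ge G(d(t-))$. As $d(t+)\le d(t-)$ and $G$ is strictly increasing, $\alpha$ is continuous at $t$ and $G(d(t))=r(t)$. Define $\alpha$ at $0$ and $1$ by continuity. If $\alpha(0)>0$, then $\sigma$ has an atom at $0$. This requires $G(-\alpha(0))\ge r(0)=0$, which is impossible. If $\alpha(1)<1$, then $\sigma$ has an atom at $1$, so $G(d(1))\le r(1)=0$ and $d(1)\le\delta$. If $\alpha(1)=1$, then $d(1)=0\le\delta$.

By the chain rule for continuous functions of bounded variation,
\begin{equation}\label{dpi}
\pi(t)-\pi(s)=\int_s^t[km'(d)-c]\,d\alpha .
\end{equation}
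The measure $d\alpha$ is concentrated on $\Sigma$, where the integrand has the sign of $Q$. This proves the claim about $\pi$. Finally, $d=G^{-1}(r)$ on $\Sigma$, and $d$ has slope $1$ on each component of the complement of $\Sigma$. So $d$ is nondecreasing on any interval where $r$ is.
\end{proof}

The remaining proofs use the following notation. For $t\in(0,1)$, let $t^+$ be the first point of $\Sigma\cup\{1\}$ at or above $t$. If $\alpha(t)>0$, let $t^-$ be the last point of $\Sigma$ at or below $t$; it exists because $\alpha(0)=0$. The allocation is constant on $[t^-,t]$ and on $[t,t^+]$, so $d(t^-)\le d(t)\le d(t^+)$. By Lemma \ref{L:foc},
\begin{equation}\label{transfer}
\begin{aligned}
\alpha(t)>\FB(t)&\ \Longrightarrow\ r(t^-)<0,\\
\alpha(t)<\FB(t)&\ \Longrightarrow\ t^+\in\Sigma\text{ and }r(t^+)>0.
\end{aligned}
\end{equation}

\subsection{Proof of Lemma \ref{L:signs}}
\begin{proof}
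The functions $u$, $\rho$ and $r$ are $C^1$, with $r(0)=r(1)=0$ and
\[
u'=v'-km'(d),\qquad r'=\chi-Ar,\qquad A:=(\log\rho)'.
\]
On any interval where $d$ is nondecreasing, $u$ is concave. Then $\rho=fD(-u)$ is log-concave, so $A$ is nonincreasing.

\emph{Part 1.} Suppose $r(t_0)>0$, $r'(t_0)>0$ and $u'(t_0)\le0$. Since $r(1)=0$, $r'$ has a first zero $t_1>t_0$. On $[t_0,t_1]$, $r$ is positive and increasing, so $d$ and $\pi$ are nondecreasing. Thus $u$ is concave and nonincreasing, $\chi$ is nondecreasing, and $A$ is nonincreasing. Using $\chi(t_1)=A(t_1)r(t_1)$, we obtain
\begin{equation}\label{gronwall}
r'(t)\le\chi(t_1)-A(t_1)r(t)=-A(t_1)\,[r(t)-r(t_1)].
\end{equation}
So $e^{A(t_1)t}[r(t)-r(t_1)]$ is nonincreasing on $[t_0,t_1]$. But it is negative at $t_0$ and zero at $t_1$, a contradiction.

Suppose instead $r(t_0)<0$, $r'(t_0)>0$ and $u'(t_0)\ge0$. Since $r(0)=0$, $r'$ has a last zero $t_1<t_0$. On $[t_1,t_0]$, $r$ is negative and increasing, so $d$ is nondecreasing and $\pi$ is nonincreasing. Thus $u$ is concave and nondecreasing, and $\chi$ and $A$ are nonincreasing. Since $r<0$, (\ref{gronwall}) holds again. The same nonincreasing function is now zero at $t_1$ and positive at $t_0$, a contradiction.

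\emph{Part 2.} Let $r(t)>0$ and $u'(t)>0$, and suppose $\alpha(t)>\FB(t)$. Then $r(t^-)<0$ by (\ref{transfer}). On $[t^-,t]$ the allocation is constant, so $u$ is concave and $u'>0$. As $r$ passes from negative to positive values, some point of this interval has $r<0<r'$. This contradicts part 1. Hence $\alpha(t)\le\FB(t)$, which gives $W'(t)\ge u'(t)>0$.

Similarly, let $r(t)<0$ and $u'(t)<0$, and suppose $\alpha(t)<\FB(t)$. Then $r(t^+)>0$, and $u'<0$ on $[t,t^+]$. Some point of this interval has $r>0$ and $r'>0$, again contradicting part 1. Hence $\alpha(t)\ge\FB(t)$ and $W'(t)\le u'(t)<0$.

\emph{Part 3.} At both ends of a component of $\{Q>0\}$, $Q$ vanishes. So the component contains points $s_1<s_2$ with $\chi(s_1)>0>\chi(s_2)$, and $s_2$ can be taken arbitrarily close to its right end. Since $0\le\pi(s_1)\le\pi(s_2)$, we get $h(-u(s_1))>h(-u(s_2))$. Therefore
\begin{equation}\label{rise}
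u(s_2)>u(s_1).
\end{equation}
So $u'>0$ somewhere in the component, and part 2 applies. In a component of $\{Q<0\}$, there are $s_1<s_2$ with $\chi(s_1)<0<\chi(s_2)$ and $\pi(s_1)\ge\pi(s_2)\ge0$. This gives $u(s_2)<u(s_1)$, and part 2 applies again.
\end{proof}

\subsection{Proof of Proposition \ref{P:noise}}
\begin{proof}
Existence and continuity are in Lemma \ref{L:foc}.

\emph{Part 1.} By Lemma \ref{L:signs} and concavity of $W$, every component of $\{Q>0\}$ lies below every component of $\{Q<0\}$. Choose $\theta^\circ$ with $Q\ge0$ on $[0,\theta^\circ]$ and $Q\le0$ on $[\theta^\circ,1]$. The claims follow from Lemma \ref{L:foc}, (\ref{transfer}) and continuity.

\emph{Part 2.} Under (D), the set $\{Q<0\}$ is empty, so we can take $\theta^\circ=1$.

Under (U), concavity gives $W'\le0$ on $(\delta,1]$ and $W\ge W(\delta)$ on $[0,\delta]$. I claim that $Q\le0$ on $[\delta,1]$. If not, some component of $\{Q>0\}$ contains $s_1<s_2$ satisfying (\ref{rise}), with $s_2>\delta$. By part 2 of Lemma \ref{L:signs}, $u'\le0$ on the portion of this component above $\delta$. So $s_1<\delta$ and $u(\delta)>u(s_1)$. Some $t\in(s_1,\delta)$ then has $u'(t)>0$, and the same lemma gives $\alpha(t)=0$. The interval $[s_1,\delta]$ does not meet $\Sigma$, since a point of $\Sigma$ with $r>0$ has $\theta\ge d>\delta$. So $\alpha=0$ on $[s_1,\delta]$, and
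\[
u(\delta)-u(s_1)=W(\delta)-W(s_1)\le0 .
\]
This contradiction proves the claim. If $\alpha(t)<\FB(t)$ for some $t\in(0,1)$, then $t>\delta$, and (\ref{transfer}) contradicts the claim.

\emph{Part 3.} Let $v'(1)>c$, so that $Q\ge0$ and $\alpha\le\FB$. Suppose $Q(t)=0$ at some $t\in\Sigma$. Then $d(t)=\delta$. Also $\chi(t)=0$, because $t$ minimizes $Q$, and hence $\pi(t)>0$. For $s>t$ we have $0\le\alpha(s)-\alpha(t)\le s-t$, so (\ref{dpi}) gives $\pi(s)-\pi(t)=o(s-t)$. The right derivative of $\chi$ at $t$ is therefore
\[
-\pi(t)\,h'(-u(t))\,[v'(t)-c]<0 .
\]
This makes $Q$ negative just above $t$, a contradiction. So $d>\delta$ on $\Sigma$, and $d(t)\ge d(t^-)>\delta$ whenever $t<1$ and $\alpha(t)>0$. This gives $\alpha<\FB$ on $(\delta,1)$. Moreover, $\Sigma$ is closed in $(0,1)$ and does not meet $(0,\delta]$. If $c>0$, then $\delta>0$, so $\alpha=0$ on a neighborhood of $\delta$.

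Now let (U) hold with $c>0$. Then $W$ is strictly concave on $[0,\delta]$, so $W'<0$ on $[\delta,1]$. Suppose $\alpha(t)=\FB(t)$ at some $t\in(\delta,1)$. Since $d\le\delta$ everywhere, $t\in\Sigma$, and so $Q(t)=0$. As $Q\le0$ near $t$, also $\chi(t)=0$. For $s<t$ we have $0\le\alpha(t)-\alpha(s)\le t-s$. As before, the left derivative of $\chi$ at $t$ is $-\pi(t)h'(-u(t))W'(t)>0$. This makes $Q$ positive just below $t$, a contradiction.

\emph{Part 4.} Take any sequence of optima with $\beta\to+\infty$, or with $\beta\to-\infty$. Let $\theta_e=1$ in the first case and $\theta_e=0$ in the second. It suffices to find the stated distortion along a subsequence.

Since $P(0)$ stays bounded, $\chi$ is uniformly bounded, and $\rho/f$ is bounded above and away from zero. Use $Q(\theta)=\int_0^\theta\chi\rho$ in the first case and $Q(\theta)=-\int_\theta^1\chi\rho$ in the second. Either way, $r=O(1/|\beta|)$ uniformly. So $d\to\delta$ uniformly on $\Sigma$. The bounds $d(t^-)\le d(t)\le d(t^+)$ then give $\alpha\to\FB$ uniformly. Along a subsequence, $P(0)$ converges to some $w$. Then, uniformly,
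\[
\pi\to w,\qquad u\to W-w,\qquad \chi\to w\,h(w-W)-1 .
\]
The distribution concentrates at $\theta_e$, so $Q(1)=0$ gives $w\,h(w-W(\theta_e))=1$.

The failure of (D) in the first case, or of (U) in the second, gives a $t\in(\delta,1)$ with $W(t)>W(\theta_e)$. Since $h$ is strictly increasing, there are $\epsilon,\kappa>0$ such that eventually $\chi\le-\kappa$ on $[t-2\epsilon,t+2\epsilon]\subset(\delta,1)$. For $s\in[t-\epsilon,t+\epsilon]$, the exponential density makes the integral used for $Q(s)$ concentrate within $\epsilon$ of $s$. So eventually $Q<0$ on $[t-\epsilon,t+\epsilon]$ in the first case, and $Q>0$ there in the second. This interval eventually meets $\Sigma$, because $\alpha\to\FB$ and $\FB$ is strictly increasing on it. At such a point, $d<\delta$ in the first case and $d>\delta$ in the second. By continuity, the distortion holds on an open set of types.
\end{proof}

\end{document}
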